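\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sV}{\mathsf{V}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}

\title{Color Refinement with a Single Root Identifies\\ 3-Connected Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Color refinement becomes much stronger when one vertex, the root, is given a color of its own. Trying every root yields the $(1,1)$-WL test of Rattan and Seppelt (2023), which is strictly weaker than the $2$-dimensional Weisfeiler--Leman algorithm ($2$-WL). Coste, Csik\'os and Viennot (2026) proved that this test distinguishes outerplanar graphs from one another. For $3$-connected planar graphs, the known results need either two roots or $2$-WL, which Garc\'ia, Montealegre, R\'ios-Wilson and Valenzuela (2026) showed to identify all planar graphs.

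We prove that one root suffices: $(1,1)$-WL distinguishes every $3$-connected planar graph from every non-isomorphic graph, planar or not. Moreover, apart from the bipyramids and an explicit list of graphs with at most $62$ vertices, every $3$-connected planar graph has a root for which color refinement either separates all vertices or computes the orbits of a mirror symmetry. The connectivity assumption is sharp: no bounded number of roots suffices for $2$-connected planar graphs.

The proof is elementary. A dichotomy lemma shows that the stable coloring is discrete or mirror-symmetric as soon as it singles out an interval in the cyclic order around the root. We then classify the graphs in which no root has such an interval.
\end{abstract}

\noindent{\small\textbf{AI usage} This paper, including its proofs, was produced by an AI system. The proofs have not been checked by computer.}

\section{Introduction}

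The graph isomorphism problem asks whether two given graphs differ only in the names of their vertices. The best known algorithm for it takes quasipolynomial time~\cite{Babai}. Practical solvers mostly rely on two simple operations, and a basic question is how much of each is needed on a given class of graphs.

\begin{description}
\item[Color Refinement (CR)] starts from a vertex coloring and repeatedly separates two vertices of the same color if they have different numbers of neighbors of some color. It stops at a \emph{stable} coloring, and runs in time $O((n+m)\log n)$ on a graph with $n$ vertices and $m$ edges~\cite{BBG}.
\item[Individualization] gives a new color to a chosen vertex, called a \emph{root}.
\end{description}

Without a root, CR cannot tell apart two cubic graphs of the same order. The next step is the \emph{$(1,1)$-WL test}~\cite{RS}, which runs CR once for each choice of a single root and compares the multisets of outcomes. The runs are independent, so nothing learned from one root is available to another. The $2$-dimensional Weisfeiler--Leman algorithm ($2$-WL), which colors pairs of vertices, does combine this information. It is strictly stronger than $(1,1)$-WL~\cite{RS}, and its standard implementation takes time $O(n^3\log n)$, against $O(n(n+m)\log n)$. The $(1,1)$-WL test also describes the power of the basic subgraph neural networks~\cite{Zhang}.

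\subsection{Identifying planar graphs}

A test \emph{identifies} a graph $G$ if it distinguishes $G$ from every non-isomorphic graph. Planar graph isomorphism has long been solvable in linear time~\cite{HW}, but only by algorithms designed for planar graphs. Finding the weakest general-purpose test that identifies them has taken much longer. The core case is that of $3$-connected planar graphs, which we call \emph{polyhedral}.

Grohe~\cite{Grohe} proved that some fixed dimension of the Weisfeiler--Leman algorithm identifies all planar graphs, and Kiefer, Ponomarenko and Schweitzer~\cite{KPS} reduced the dimension to three. Their main step is that, with explicit exceptions, a polyhedral graph has \emph{two} roots that make the stable coloring discrete. Ra{\ss}mann, Schindling and Schweitzer~\cite{RSS} built on it to identify all polyhedral graphs in a counting logic with two reusable variables and two non-reusable ones, which play the role of roots. After partial results for $2$-WL~\cite{KN,LPZ}, Garc\'ia, Montealegre, R\'ios-Wilson and Valenzuela~\cite{GMRV} recently proved that $2$-WL identifies every planar graph. Their proof uses the pair colors to build harmonic embeddings.

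Much less is known about a single root. Coste, Csik\'os and Viennot~\cite{CCV} proved that CR distinguishes connected rooted outerplanar graphs from one another, and deduced that $(1,1)$-WL distinguishes outerplanar graphs. They showed that in a rooted $2$-connected outerplanar graph, the stable coloring is discrete or has a mirror symmetry. Following Kiefer~\cite{Kiefer}, they ask for which polyhedral graphs no single root gives a discrete coloring.

\subsection{Our result}

We show that neither a second root nor a coloring of pairs is needed for polyhedral graphs.

\begin{theorem}\label{thm:main}
$(1,1)$-WL identifies every polyhedral graph.
\end{theorem}

The graph may be vertex-colored, and the graph it is compared with need not be planar. On polyhedral graphs, Theorem~\ref{thm:main} strengthens the identification results of~\cite{GMRV} and~\cite{RSS}, and its proof uses neither of them.

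The theorem comes from a description of what one root can achieve. A \emph{reflection} is an automorphism that fixes a vertex and reverses the orientation of the sphere. The \emph{exceptional} graphs (Definition~\ref{def:exc}) are the bipyramids and some graphs with at most $62$ vertices, built from the Platonic solids.

\begin{theorem}\label{thm:root}
Every polyhedral graph that is not exceptional has a vertex $v$ such that the stabilizer of $v$ is trivial or generated by a reflection, and CR with root $v$ computes the orbits of this stabilizer.
\end{theorem}

\begin{corollary}\label{cor:discrete}
If no single root makes the stable coloring of a polyhedral graph discrete, then the graph has a reflection.
\end{corollary}

Unlike in the outerplanar case, the root has to be chosen well. Take a plane tree whose inner vertices have degree three and whose leaves are all at the same distance from the root, and join the leaves by a cycle. This graph is polyhedral, and its stable color classes are the levels of the tree. They are arbitrarily large, although the stabilizer of the root has order at most six.

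Theorem~\ref{thm:main} cannot be extended to all planar graphs, even with more roots.

\begin{theorem}\label{thm:lower}
For every $k$, there are two non-isomorphic $2$-connected planar graphs that are not distinguished by running CR on all choices of $k$ roots.
\end{theorem}

\para{Our approach.}
The neighbors of a root $v$ are cyclically ordered by the embedding. We call $v$ a \emph{pole} if no proper interval of this order is a union of stable color classes. If $v$ is not a pole, we split it into two adjacent vertices and draw the graph between them, with each color class on its own horizontal line. This forces a very rigid structure, and $3$-connectivity leaves room for at most two vertices per line. The result is a polyhedral counterpart of the Dichotomy Lemma of~\cite{CCV}, whose name we keep.

If every vertex is a pole, we show that the edges between any two classes of the unrooted stable coloring form a connected graph. The argument adapts Tutte's method for finding non-separating cycles~\cite{Tutte}. Euler's formula then leads to the exceptional graphs. The closest earlier result is the classification by Kiefer and Neuen~\cite{KN} of the subgraphs formed by one edge color of $2$-WL. We cannot use it, since one root does not give access to these colors. Our list also resembles Leech's classification of balanced point sets on the sphere~\cite{Leech}.

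\subsection{Perspectives}

Corollary~\ref{cor:discrete} settles the question of~\cite{Kiefer,CCV} for graphs without a reflection. For the others, we leave open whether some root gives a discrete coloring whenever some vertex has a trivial stabilizer. One may also ask about other surfaces. Theorem~\ref{thm:main} fails on the torus, since even $2$-WL does not identify the Shrikhande graph. We do not know whether it holds for $3$-connected graphs in the projective plane.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:structure} states the structural lemmas. Section~\ref{sec:identify} derives Theorems~\ref{thm:main} and~\ref{thm:root} from them. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The appendices contain the proofs of the structural lemmas.

\section{Preliminaries}\label{sec:prelim}

\para{Graphs.}
Graphs are finite and simple. They may carry a vertex coloring, which isomorphisms must preserve. We write $N(v)$ for the neighborhood of $v$. A \emph{map} is a connected multigraph embedded in a closed surface so that all faces are discs. A \emph{corner} at a vertex is a pair of consecutive edges at that vertex.

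\para{Polyhedral graphs.}
A polyhedral graph has a unique embedding in the sphere~\cite{Whitney}. So an automorphism either preserves the cyclic orders at all vertices or reverses all of them. If it preserves them and fixes both ends of an edge, it is the identity.

We use the following standard consequences of Euler's formula. A planar graph with $n\ge3$ vertices has at most $3n-6$ edges, and at most $2n-4$ if it is bipartite. If its minimum degree is at least three, it has a cycle of length at most five. In a polyhedral graph,
\begin{equation}\label{eq:euler}
\sum_{v}\Bigl(1-\frac{\deg v}{2}+\sum_{f\ni v}\frac1{|f|}\Bigr)=2,
\end{equation}
where $|f|$ is the length of the face $f$. Finally, a map on the sphere in which all faces have length $p\ge3$ and all vertices have degree $q\ge3$ is the map of a Platonic solid.

\para{Color refinement.}
A partition of the vertices is \emph{equitable} if, for any two parts $X$ and $Y$, all vertices of $X$ have the same number of neighbors in $Y$. CR computes the coarsest equitable partition that refines the initial coloring. We write $\pi_0$ for the result without a root and call its parts \emph{classes}. We write $\pi_v$ for the result with root $v$ and call its parts \emph{cells}. Every cell lies in a class, and every automorphism fixing $v$ maps each cell of $\pi_v$ to itself. A set is \emph{$v$-definable} if it is a union of cells of $\pi_v$.

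For classes $X$ and $Y$, possibly equal, the edges between $X$ and $Y$, if there are any, form an \emph{edge class}. We regard it as a subgraph with vertex set $X\cup Y$. It is \emph{inner} if $X=Y$.

CR \emph{does not distinguish} two colored graphs if every part of the stable partition of their disjoint union has equally many vertices in both. Graphs $G$ and $H$ are \emph{$(1,1)$-WL equivalent} if there is a bijection $\varphi\colon V(G)\to V(H)$ such that, for every $v$, CR does not distinguish $G$ rooted at $v$ from $H$ rooted at $\varphi(v)$. In that case, running CR on their disjoint union matches the classes of $G$ with those of $H$.

\para{Walk matrices.}
A \emph{walk matrix} is a linear combination of products of the adjacency matrix $A$ and the diagonal projections $I_X$ onto the classes. We write $A_{XY}=I_XAI_Y$. The same expression can be evaluated in any $(1,1)$-WL equivalent graph.

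The space of functions that are constant on the cells of $\pi_v$ is closed under pointwise products and under multiplication by walk matrices. We use the following consequences throughout.
\begin{itemize}
\item The entry $M(x,v)$ of a walk matrix depends only on the cell of $x$ in $\pi_v$.
\item The set of vertices with a given number of neighbors in a $v$-definable set is $v$-definable.
\item If $X$ and $K$ are $v$-definable and $\Lambda$ is a union of edge classes, then the set of vertices reachable from $X$ in $\Lambda-K$ is $v$-definable.
\end{itemize}

Let $\Lambda$ be a graph whose adjacency matrix $B$ and degree matrix $D$ are walk matrices, such as an edge class. The matrices counting its non-backtracking walks of length $\ell$ satisfy $B_1=B$, $B_2=B^2-D$ and $B_{\ell+1}=BB_\ell-(D-I)B_{\ell-1}$, so they are walk matrices too. The girth $g$ of $\Lambda$ is the least $\ell\ge3$ such that $B_{\ell-1}(x,y)>0$ for some edge $xy$, and $B_{g-1}(x,y)$ is the number of $g$-cycles through $xy$.

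\begin{lemma}[Transfer]\label{lem:transfer}
Let $G$ and $H$ be $(1,1)$-WL equivalent, and let $M_1,\dots,M_s$ be walk matrices. Then the multiset of tuples
\[
\bigl(\text{class of }x,\ \text{class of }y,\ M_1(x,y),\dots,M_s(x,y)\bigr),
\]
taken over all pairs of vertices $(x,y)$, is the same in $G$ and in $H$.
\end{lemma}

\begin{proof}
Fix $y\in V(G)$, and consider the stable partition of the disjoint union with $y$ and $\varphi(y)$ as roots. It refines the classes, and $\{y,\varphi(y)\}$ is one of its parts. Applying $M_i$ to the indicator vector of this part gives a vector that is constant on every part. This vector consists of column $y$ of $M_i$ in $G$ and column $\varphi(y)$ of $M_i$ in $H$. Every part has equally many vertices in $G$ and $H$, so these columns contribute the same tuples. Now take the union over all $y$.
\end{proof}

\para{Standing assumptions.}
Except in Section~\ref{sec:lower}, $G$ is a polyhedral graph embedded in the sphere.

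\section{Main structural properties}\label{sec:structure}

The first lemma below is proved in Appendix~\ref{app:dichotomy}, and the other two in Appendix~\ref{app:class}.

\para{Roots that single out an interval.}
An \emph{interval} at $v$ is a nonempty proper subset of $N(v)$ whose elements are consecutive in the cyclic order at $v$. The vertex $v$ is a \emph{pole} if no interval at $v$ is $v$-definable. For example, $v$ is a pole if it is fixed by a nontrivial orientation-preserving automorphism, because such an automorphism moves every interval at $v$.

\begin{lemma}[Dichotomy Lemma]\label{lem:dichotomy}
If $v$ is not a pole, then $\pi_v$ is one of the following.
\begin{description}
\item[Discrete:] every cell is a singleton.
\item[Symmetric:] every cell has at most two vertices, and exchanging the two vertices in every cell of size two is a reflection. The vertices of each such cell $X$ can be named $x_1,x_2$ so that the edges between two distinct cells $X,Y$ of size two, if there are any, are exactly $x_1y_1$ and $x_2y_2$.
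\end{description}
\end{lemma}

\para{Graphs in which every vertex is a pole.}
The following lemma severely limits the number of classes in such a graph.

\begin{lemma}[Connectivity Lemma]\label{lem:conn}
If every vertex of $G$ is a pole, then every nonempty union of edge classes is connected.
\end{lemma}

To describe these graphs, let $P$ be a Platonic solid with vertex set $\sV$, edge set $\sE$ and face set $\sF$. We write $\sV\sV$ for the adjacency of vertices, and $\sE\sE$ for the relation between two edges that are consecutive on a face. We write $\sV\sE$, $\sV\sF$ and $\sE\sF$ for the incidence relations. For a set $S$ of these relations, $P[S]$ is the graph whose edges are the pairs in the relations of $S$, and whose vertices are the elements that occur in these pairs. A \emph{bipyramid} consists of a cycle, its \emph{rim}, and two non-adjacent \emph{apexes} joined to all vertices of the rim.

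\begin{definition}\label{def:exc}
A polyhedral graph is \emph{exceptional} if one of the following holds.
\begin{itemize}
\item It is a bipyramid whose rim is an edge class and whose two apexes form a class.
\item It is a graph $P[S]$ whose classes are those of $\sV,\sE,\sF$ that occur in $S$, where $S$ is one of
\begin{gather*}
\{\sV\sV\},\quad \{\sE\sE\},\quad \{\sV\sF\},\quad \{\sV\sV,\sV\sF\},\quad \{\sV\sE,\sE\sE\},\\
\{\sV\sE,\sE\sF\},\quad \{\sV\sE,\sE\sF,\sE\sE\},\quad \{\sV\sE,\sE\sF,\sV\sF\}.
\end{gather*}
\end{itemize}
\end{definition}

A graph $P[S]$ has at most $20+30+12=62$ vertices. Every exceptional graph has a reflection, and each of its vertices is fixed by a nontrivial rotation. So all of its vertices are poles. The converse also holds.

\begin{lemma}[Classification Lemma]\label{lem:class}
If every vertex of $G$ is a pole, then $G$ is exceptional.
\end{lemma}

\section{Identifying through mirrors and Platonic solids}\label{sec:identify}

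\begin{proof}[Proof of Theorem~\ref{thm:root} and Corollary~\ref{cor:discrete}]
If $G$ is not exceptional, then by Lemma~\ref{lem:class} some vertex $v$ is not a pole. The stabilizer of $v$ preserves an interval at $v$. So its only orientation-preserving element is the identity, and it has order at most two. Each of its orbits lies in a cell of $\pi_v$, and by Lemma~\ref{lem:dichotomy} each cell is an orbit. This proves the theorem. The corollary follows, since every exceptional graph has a reflection.
\end{proof}

For Theorem~\ref{thm:main}, let $H$ be any graph that is $(1,1)$-WL equivalent to $G$, and let $\varphi$ be a bijection that witnesses this. By Lemma~\ref{lem:class}, it suffices to prove $H\cong G$ in the two cases below.

\subsection{Some vertex is not a pole}

Let $v$ be such a vertex. The cells of $\pi_v$ correspond to those of $\pi_{\varphi(v)}$, with the same sizes, colors and numbers of neighbors. If $\pi_v$ is discrete, this correspondence is an isomorphism.

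Suppose that $\pi_v$ is symmetric. Name the vertices of each cell $X$ of size two $x_1,x_2$ in $G$, as in Lemma~\ref{lem:dichotomy}, and name them $x_1',x_2'$ in $H$ in an arbitrary order. The numbers of neighbors determine the edges inside a cell and the edges at a singleton. Two adjacent cells $X,Y$ of size two are joined by a perfect matching in both graphs. Give this pair the sign $+1$ if $x_1'y_1'\in E(H)$, and $-1$ otherwise. We have to choose the names in $H$ so that all signs are $+1$.

The adjacency matrices of $G$ and $H$ act in the same way on the functions that are constant on cells. On the functions that sum to zero on every cell, they act by matrices $B$ and $B'$ indexed by the cells of size two. In both, the diagonal entry at $X$ is $-1$ if $X$ contains an edge and $0$ otherwise. For adjacent $X\ne Y$, we have $B_{XY}=1$, while $B'_{XY}$ is the sign of the pair. All other entries are zero.

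By Lemma~\ref{lem:transfer}, the powers of $A$ have the same traces in $G$ and $H$. Hence
\[
\operatorname{tr}(B+I)^\ell=\operatorname{tr}(B'+I)^\ell\qquad\text{for all }\ell.
\]
Expand both sides as sums over closed walks. Each term on the left is the absolute value of the corresponding term on the right, so no term on the right is negative. Thus the product of the signs along every cycle of cells of size two is $+1$. Choose the names in $H$ so that the signs are $+1$ on a maximal spanning forest of these cells. Then all signs are $+1$, and $H\cong G$.

\subsection{The graph is exceptional}

We use two facts from Appendix~\ref{app:toolkit}, Lemmas~\ref{lem:cubic} and~\ref{lem:line}, which do not require planarity. Lemma~\ref{lem:transfer} carries degrees, connectivity, girth and the numbers of shortest cycles through edges from $G$ to $H$.

\para{Bipyramids.}
In $H$, the edge class corresponding to the rim is connected and $2$-regular, so it is a cycle of the same length. The two other vertices are adjacent to all of it and not to each other. Hence $H\cong G$.

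\para{The case $S=\{\sE\sE\}$.}
If $P$ is the tetrahedron, then $G$ is the octahedron, which belongs to the next case. Otherwise $G$ is the line graph of a graph $R$ that is the cube or the dodecahedron. Then $H$ is connected and $4$-regular, and each of its edges lies in exactly one triangle. So $H$ is the line graph of a connected triangle-free cubic graph $R'$, whose vertices are the triangles of $H$. The graphs $R$ and $R'$ have the same order.

Apply Lemmas~\ref{lem:line} and~\ref{lem:transfer} with $g=4$ and then, for the dodecahedron, with $g=5$. They show that $R'$ has the same girth as $R$, and that any two edges of $R'$ with a common end lie on exactly one shortest cycle. By Lemma~\ref{lem:cubic}, $R'\cong R$, and so $H\cong G$.

\para{The remaining cases.}
Here $\sV$ is a class of $G$. Let $P$ have faces of length $p$ and vertices of degree $q$. If $S=\{\sV\sF\}$, we may assume $p=3$ by duality. The adjacency matrix $A_P$ of $P$ is a walk matrix:
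\[
A_P=\begin{cases}
A_{\sV\sV}&\text{if }\sV\sV\in S,\\
A_{\sV\sE}A_{\sE\sV}-qI_{\sV}&\text{if }\sV\sE\in S,\\
\tfrac12\,(A_{\sV\sF}A_{\sF\sV}-qI_{\sV})&\text{if }S=\{\sV\sF\}.
\end{cases}
\]
In $H$, the same expression is the adjacency matrix of a connected $q$-regular graph $P'$. This graph has $|\sV|$ vertices and girth $p$, and each of its edges lies on exactly two $p$-cycles.

We claim that $P'\cong P$. For $q=3$, this is Lemma~\ref{lem:cubic}. For $q=4$, there is only one $4$-regular graph on six vertices. For $q=5$, every neighborhood in $P'$ induces a $5$-cycle. Gluing a disc into each triangle then gives a map on a surface of Euler characteristic $12-30+20=2$, so $P'$ is the icosahedron. From now on we identify $P'$ with $P$.

For a vertex $x$ of $G$, let $\sV(x)$ be the set of vertices of $P$ that are equal to or incident with $x$. The indicator vectors of these sets are the columns of a walk matrix $M$. It is the sum of $I_{\sV}$, of $A_{\sV\sE}$ if $\sE$ occurs, and of $A_{\sV\sF}$ or $\frac12A_{\sV\sE}A_{\sE\sF}$ if $\sF$ occurs. Evaluating $M$ in $H$ gives a set $\sV(x)$ for each vertex $x$ of $H$ as well. In both graphs, the entries of $M^{\mathsf T}M$ are the numbers $|\sV(x)\cap\sV(x')|$. The entries of $M^{\mathsf T}A_PM$ count the pairs in $\sV(x)\times\sV(x')$ that are adjacent in $P$.

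By Lemma~\ref{lem:transfer}, a vertex of $H$ in the class $\sE$ gives two adjacent vertices of $P$. A vertex in the class $\sF$ gives $p$ vertices that span $p$ edges, and hence a face of $P$. Distinct vertices of the same class give distinct sets, since the off-diagonal entries of $M^{\mathsf T}M$ within a class are smaller than the diagonal ones. We obtain a class-preserving bijection from $H$ to $G$ that preserves the sets $\sV(x)$.

In $G$, adjacency of $x$ and $x'$ is determined by their classes and by the entries of $M^{\mathsf T}M$ and $M^{\mathsf T}A_PM$ at $(x,x')$. This is clear for $\sV\sV$ and for the incidence relations. Two edges of $P$ are related by $\sE\sE$ exactly when they share one end and, if $p=3$, their other ends are adjacent. By Lemma~\ref{lem:transfer}, the same rule determines adjacency in $H$. So the bijection is an isomorphism, and Theorem~\ref{thm:main} is proved.\qed

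\section{Planar graphs that are not 3-connected}\label{sec:lower}

For Theorem~\ref{thm:lower}, we construct non-isomorphic graphs $G_0,G_1$ and a bijection $V(G_0)^k\to V(G_1)^k$ such that CR does not distinguish the two graphs when they are rooted at corresponding tuples. Here the $i$-th root receives the $i$-th new color. The construction hides a parity, an idea that goes back to~\cite{CFI}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $k\ge2$. We use two gadgets $D_0$ and $D_1$ with terminals $s,t$. Each consists of a $4$-cycle $sx_1tx_2$ and six vertices drawn inside it, three joined to $x_1$ and three to $x_2$.
\begin{itemize}
\item In $D_0$, the six vertices form a cycle, and three consecutive ones are joined to $x_1$.
\item In $D_1$, they form two triangles, which have two and one vertices joined to $x_1$, respectively.
\end{itemize}
Both gadgets are planar with $s,t$ on the outer face. In both, the partition into $\{s\}$, $\{t\}$, $\{x_1,x_2\}$ and the six other vertices is equitable, with the same numbers of neighbors.

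For a word $w\in\{0,1\}^{k+1}$, the \emph{chain} of $w$ is the series composition of $D_{w_1},\dots,D_{w_{k+1}}$. Let $G_\varepsilon$ be the parallel composition of the chains of all words whose number of ones has parity $\varepsilon$. These graphs are planar and $2$-connected. The two ends shared by all chains are their only vertices of degree greater than five, so an isomorphism must map chains to chains. In the chain of $w$, the vertices of degree three induce $k+1+\sum_iw_i$ components. Hence $G_0\not\cong G_1$.

For each position $j$, fix a bijection $\psi_j\colon V(G_0)\to V(G_1)$ that sends the chain of $w$ to the chain of the word obtained by changing $w_j$. We let it respect the four parts of the gadget in position $j$, and be the identity on the other gadgets. Given $u\in V(G_0)^k$, let $j$ be the first position such that no entry of $u$ is a non-terminal vertex of a gadget in position $j$. Map $u$ to $\psi_j(u)$. This preserves $j$, so it is a bijection on $k$-tuples.

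Partition each gadget in position $j$ into its four parts, and put all other vertices of $G_0$ in singletons. This partition is equitable, and all roots are singletons in it. Its image under $\psi_j$ is equitable with the same numbers of neighbors. So CR does not distinguish $G_0$ rooted at $u$ from $G_1$ rooted at $\psi_j(u)$.
\end{proof}

\clearpage
\appendix
\centerline{\Large\bf Appendix}

\subsection*{Outline}

Appendix~\ref{app:toolkit} collects two facts on cubic graphs and the local properties of poles. Appendix~\ref{app:dichotomy} proves the Dichotomy Lemma. Appendix~\ref{app:class} proves the Connectivity Lemma and then the Classification Lemma.

\section{Toolkit}\label{app:toolkit}

\subsection{Cubic graphs}

The first lemma is a special case of the theory of girth-regular graphs~\cite{PV}. We include a proof.

\begin{lemma}[Shortest cycles]\label{lem:cubic}
Let $R$ be a connected cubic graph of girth $g\le5$ in which every edge lies on the same number of $g$-cycles. Suppose that $R$ is planar, or that this number is two and $R$ has $4$, $8$ or $20$ vertices for $g=3$, $4$ or $5$, respectively. Then $R$ is the tetrahedron, the cube or the dodecahedron.
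\end{lemma}

\begin{proof}
At a vertex, consider the numbers of $g$-cycles through the three pairs of edges. Their pairwise sums are equal. So they all have the same value $\lambda\ge1$, which does not depend on the vertex. Under the second hypothesis, $\lambda=1$.

Suppose that $R$ is planar and $\lambda\ge2$. Then $g\ne3$. If $g=4$, the three neighbors of a vertex have the same neighborhood, so $R=K_{3,3}$. If $g=5$, each of the six vertices at distance two from a given vertex is adjacent to two others of these six, so $R$ has ten vertices. But a planar graph of girth five on ten vertices has at most $13$ edges. Thus $\lambda=1$ in all cases.

Gluing a disc into every $g$-cycle now gives a map on a closed connected surface of Euler characteristic $|V(R)|\,(3/g-1/2)>0$. Characteristic one would require $2$, $4$ or $10$ vertices for $g=3$, $4$ or $5$, and both hypotheses exclude this. So the surface is the sphere, and the map is Platonic.
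\end{proof}

\begin{lemma}[Walks in line graphs]\label{lem:line}
For each $g\ge4$ there is a constant $\kappa_g$ with the following property. Let $R$ be a cubic graph of girth at least $g$, and let $e,e'$ be adjacent in its line graph. Then the number of walks of length $g-1$ from $e$ to $e'$ in the line graph is $\kappa_g$ plus the number of $g$-cycles of $R$ that contain $e$ and $e'$.
\end{lemma}

\begin{proof}
Close each walk with the step from $e'$ to $e$, and lift it to the line graph of the infinite cubic tree covering $R$. That line graph is arc-transitive, so the number of closed lifts is a constant $\kappa_g$. Every other lift joins two distinct lifts of $e$. These are at distance at least $g$, with equality exactly when the geodesic between them projects onto a $g$-cycle of $R$. Each $g$-cycle through $e$ and $e'$ accounts for one such walk.
\end{proof}

\subsection{The neighborhood of a pole}

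Let $y$ be a pole of $G$. By planarity, $G$ has no two edges inside $N(y)$ whose ends alternate in the cyclic order at $y$. We say that such edges would \emph{cross}. We also use the following four facts.

\begin{description}
\item[(P1)] Every cell of $\pi_y$ in $N(y)$ has at least two vertices, since a single neighbor is an interval. So if $y$ has exactly two or three neighbors in some class, they form a cell.
\item[(P2)] Inside $N(y)$, there is no edge between a cell of size three and a cell of size two or four. Otherwise the two cells would be completely joined, as their sizes are coprime, and together with $y$ they would contain $K_{3,3}$.
\item[(P3)] If one side of a triangle of $G$ contains a vertex, then each vertex of the triangle has a neighbor on that side, by $3$-connectivity. In particular, two consecutive neighbors of $y$ that are adjacent bound a face with $y$.
\item[(P4)] Suppose that $y$ has degree three in an edge class, and mark some of its three corners in this edge class. If the three edges are incident with equally many marked corners, then all corners or none are marked.
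\end{description}

We call a vertex \emph{full} if all faces at it are triangles.

\begin{lemma}[Poles of small degree]\label{lem:local}
Let $y$ be a pole.
\begin{enumerate}
\item If $\deg y=4$, then opposite neighbors of $y$ lie in the same cell, and the face opposite to a triangular face at $y$ is also a triangle.
\item If $\deg y=5$ and some vertex of $N(y)$ has two neighbors in $N(y)$, then $y$ is full or \emph{split}. Here split means that the cyclic order at $y$ is $t_1,t_2,u,t_3,u'$, the vertices $t_1,t_2,t_3$ form a triangle, and no $t_i$ is adjacent to $u$ or $u'$.
\end{enumerate}
In both cases, if $y$ lies on two consecutive triangular faces, then $y$ is full.
\end{lemma}

\begin{proof}
(1) Let the cyclic order be $a,b,a',b'$. Since no cell is an interval, the cells are $N(y)$, or $\{a,a'\}$ and $\{b,b'\}$. Suppose that $ab$ is an edge. In the first case $N(y)$ induces a regular graph, and in the second case the edges between the two cells form a regular graph. A regular graph on these four vertices that contains $ab$ also contains $a'b'$. By (P3), $ya'b'$ is a face.

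(2) If $N(y)$ is a cell, it induces a regular graph of degree two or four. Planarity excludes degree four, so it induces a $5$-cycle. This cycle has no crossing edges, so it follows the cyclic order, and $y$ is full by (P3). Otherwise the cells have sizes three and two, and by (P2) no edge joins them. The larger cell is then a triangle. The smaller one is not an interval, so $y$ is split.

The last assertion follows, since a split vertex lies on only one triangular face.
\end{proof}

\section{Proof of the Dichotomy Lemma}\label{app:dichotomy}

We use two standard results. First, for every edge $st$ of a $2$-connected graph, there is an \emph{$st$-numbering}~\cite{LEC}. This is an injective numbering of the vertices in which $s$ is lowest, $t$ is highest, and every other vertex has both a lower and a higher neighbor.

Second, let $\Gamma$ be a plane acyclic digraph with a unique source and a unique sink, both on the outer face. Then every face of $\Gamma$ is bounded by two directed paths. Moreover, for any integer heights that increase along the edges, $\Gamma$ has a drawing with the same embedding in which the vertices have these heights and all edges are strictly increasing curves~\cite[Chapter~4]{DETT}.

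\begin{proof}[Proof of Lemma~\ref{lem:dichotomy}]
Let $J$ be a $v$-definable interval at $v$.

\para{Step 1: a drawing by levels.}
Replace $v$ by two adjacent vertices $s$ and $t$, where $s$ is joined to $J$ and $t$ to $N(v)\setminus J$. Since $J$ is an interval, the resulting graph $G^\circ$ is plane. Since $J$ is $v$-definable, replacing the cell $\{v\}$ by $\{s\}$ and $\{t\}$ gives an equitable partition of $G^\circ$.

Let $Q$ be the simple graph on the cells in which two cells are adjacent if some edge joins them. Let $Q_0$ be the block of $Q$ containing the edge $st$. As $G-v$ is connected, so is $Q-\{s,t\}$. Hence $Q_0$ is $2$-connected and contains every cell adjacent to $s$ or $t$.

Take an $st$-numbering of $Q_0$, and give each vertex the number of its cell as its height. Let $\Gamma$ consist of the vertices in the cells of $Q_0$ and the edges between distinct such cells, directed upwards. By equitability, $s$ is the only source of $\Gamma$ and $t$ is the only sink. Draw $\Gamma$ with these heights and with increasing edges, with the edge $st$ on the outer face. List each cell $X$ of $Q_0$ from left to right as $x_1,\dots,x_{|X|}$. Each face is bounded by two increasing paths, and for the outer face one of them is the edge $st$. Therefore:
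\begin{quote}
$(*)$\quad A face of $\Gamma$ contains at most two vertices of a cell, and if it contains two, they are consecutive in the left-to-right order.
\end{quote}

\para{Step 2: every cell appears in the drawing.}
Suppose that $G^\circ-V(\Gamma)$ has a component $K$. Its vertices belong to cells in a single component of $Q-V(Q_0)$. As $Q_0$ is a block, this component is attached to only one cell $X$ of $Q_0$, and $X$ is neither $\{s\}$ nor $\{t\}$. The set $K$ lies in one face of $\Gamma$, so by $(*)$ it has at most two neighbors. They separate $K$ from $v$ in $G$, a contradiction. Hence $Q_0=Q$.

\para{Step 3: the edges are determined by the order.}
By $(*)$, the edges inside a cell $X$ form a regular subgraph of the path $x_1x_2\cdots x_{|X|}$. So either there are none, or they are $x_1x_2$, $x_3x_4$, and so on.

Let $X$ and $Y$ be adjacent cells. There are no two edges $x_iy_j$ and $x_{i'}y_{j'}$ with $i<i'$ and $j>j'$, since their curves would meet. Thus $x_1y_1$ is an edge, and $x_1$ and $y_1$ cannot both be incident with a second edge between $X$ and $Y$. By equitability we may assume that every vertex of $Y$ has exactly one neighbor in $X$. Then $|X|$ divides $|Y|$, and $x_i$ is adjacent exactly to the $i$-th group of $|Y|/|X|$ consecutive vertices of $Y$. In particular, if $|X|=|Y|$, the edges are the pairs $x_iy_i$.

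\para{Step 4: cells have at most two vertices.}
Suppose that the largest cell size is $k\ge3$. Let $\mathcal W$ be a component of the subgraph of $Q$ induced by the cells of size $k$, and put $W_i=\{x_i:X\in\mathcal W\}$. By Step~3, each $W_i$ induces a connected subgraph of $G$.

If $X\in\mathcal W$ is adjacent to a cell $Y\notin\mathcal W$, then $|Y|$ is a proper divisor of $k$. So $x_1$ and $x_2$ have the same unique neighbor $y_1$ in $Y$. Let $T$ be the set of all these neighbors, where we identify $s$ and $t$ with $v$ again. Every vertex of $T$ has a neighbor in $W_1$ and a neighbor in $W_2$. By Step~3, every edge that leaves $W_1\cup W_2$ ends in $T$.

Let $K$ be the component of $G-(W_1\cup W_2\cup T)$ that contains $W_3$. Its neighbors lie in $T$ and separate it from $W_1$, so there are at least three of them. Three such neighbors, together with $W_1$, $W_2$ and $K$, give a $K_{3,3}$ minor of $G$. This is a contradiction.

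\para{Step 5: the reflection.}
Suppose that $\pi_v$ is not discrete. By Step~3, the left-to-right names have the property stated in the lemma, and exchanging $x_1$ and $x_2$ in every cell of size two is a nontrivial automorphism. It fixes $v$ and preserves the interval $J$, so it cannot preserve the orientation. Hence it is a reflection.
\end{proof}

\section{Proof of the Classification Lemma}\label{app:class}

Throughout this appendix, every vertex of $G$ is a pole.

\subsection{Proof of the Connectivity Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conn}]
Suppose that a union $\Lambda$ of edge classes is disconnected. Choose the vertex set $K$ of a component of $\Lambda$ and the vertex set $S$ of a component of $G-K$ that meets $\Lambda$, with $|S|$ as large as possible.

We claim that $S$ contains all vertices of $\Lambda$ outside $K$. Otherwise some other component $K'$ of $\Lambda$ is disjoint from $S$. The connected set $K\cup S$ then lies in a component of $G-K'$, which contradicts the choice of $S$.

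The graph $G-S$ is connected and has at least two vertices. It has a vertex $y$ that has a neighbor in $S$ and is not a cut vertex of $G-S$. This is clear if $G-S$ has no cut vertex. Otherwise, take an end block of $G-S$. Its cut vertex does not separate $G$, so some other vertex $y$ of this block has a neighbor in $S$. In both cases $y\in K$.

The set $K$ is $y$-definable, because it is the set reachable from $y$ in $\Lambda$. So is $S$, which is the set reachable from $V(\Lambda)\setminus K$ in $G-K$. The set $N(y)\cap S$ is nonempty, and it is not all of $N(y)$ because $y$ has a neighbor in $K$. If its elements were not consecutive, a cycle in $S\cup\{y\}$ would separate two neighbors of $y$ that are connected in $G-S-y$. So $N(y)\cap S$ is a $y$-definable interval, a contradiction.
\end{proof}

By (P1), every edge class has minimum degree at least two. By Lemma~\ref{lem:conn}, every edge class is connected, and any two edge classes share a class. So $G$ has one of two shapes.
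\begin{description}
\item[Triangle:] there are three classes, they are pairwise adjacent, and there is no inner edge class.
\item[Star:] one class $Y$, the \emph{center}, meets every edge. We call the other classes \emph{leaves}.
\end{description}

\subsection{An edge class that is a cycle}

\begin{lemma}\label{lem:cycle}
If some edge class is a cycle $C$, then $G$ is an exceptional bipyramid with rim $C$.
\end{lemma}

\begin{proof}
The vertices of $C$ form one class or two alternating classes. Every edge of $G$ has an end on $C$. So the rest of $G$ consists of \emph{pieces}, each of which is a chord of $C$ or a single vertex with at least three neighbors on $C$. For $y\in V(C)$, its two neighbors along $C$ form a cell of $\pi_y$. They are not consecutive, so $y$ has edges on both sides of $C$.

Fix a side. Choose a piece on this side and a subpath $L$ of $C$ that contains all its attachments, with $L$ as short as possible. In case of a tie, prefer a vertex to a chord. Suppose that another piece on this side is attached to an inner vertex of $L$. By planarity, all its attachments lie on $L$ between two consecutive attachments of the chosen piece, which contradicts our choice. But $L$ has inner vertices, and each has an edge on this side. So the chosen piece is a vertex $z$ adjacent to all of $L$, and the inner vertices of $L$ have no other edge on this side. By (P1), $z$ has at least two neighbors in each class that meets $L$. Hence the inner vertices of $L$ meet every class of $C$.

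Let $y$ be an inner vertex of $L$, and let $u,w$ be its neighbors along $C$. The cell of $z$ in $\pi_y$ contains another vertex $z'$, which is also adjacent to $u$, $y$ and $w$. It is in the same class as $z$, so it is not on $C$, and it lies on the other side. No piece fits inside the triangles $yuz'$ and $ywz'$, so $y$ has degree four. Therefore all vertices of $C$ have degree four.

Now suppose that two consecutive vertices $y,w$ of $C$ are adjacent to $z$ and $z'$, and let $y'$ be the vertex after $w$. In $\pi_w$, the set $\{y,y'\}$ is a cell and $\{z,z'\}$ is definable. So $y'$ is adjacent to $z$ and $z'$ too. By induction, $G$ is a bipyramid with rim $C$. Its apexes $z,z'$ lie in the same class.
\end{proof}

From now on, we assume that no edge class is a cycle.

\subsection{Cubic skeletons}

\begin{lemma}\label{lem:skeleton}
An inner edge class of degree three is the graph of a cubic Platonic solid. An edge class with degrees three and two is $K_{2,3}$, or is obtained from such a graph by subdividing every edge once.
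\end{lemma}

\begin{proof}
Let $\Lambda$ be the edge class. By (P1), the neighbors in $\Lambda$ of any vertex $y$ form a cell of $\pi_y$. So two edges of $\Lambda$ with a common end lie on equally many shortest cycles of $\Lambda$. As $\Lambda$ is connected, this number is constant. In the inner case, apply Lemma~\ref{lem:cubic}.

In the other case, $\Lambda$ is the subdivision of a cubic multigraph $R$. If $R$ has parallel edges, then every edge of $R$ is parallel to another one, so $\Lambda=K_{2,3}$. Otherwise Lemma~\ref{lem:cubic} applies to $R$.
\end{proof}

We also need a fact about vertices drawn inside the faces of such a skeleton.

\begin{lemma}\label{lem:cap}
Suppose that $N(z)$ consists of at least three out of $p\le5$ vertices arranged cyclically around a face of an edge class, and that $z$ lies inside this face. For $x\in N(z)$, count the vertices of $N(z)$ that are next to $x$ in this arrangement. If this number depends only on the cell of $x$ in $\pi_z$, then $z$ is adjacent to all $p$ vertices.
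\end{lemma}

\begin{proof}
Otherwise $N(z)$ induces in the $p$-cycle a path on three or four vertices, or an edge together with an isolated vertex. The inner vertices of the path, or the isolated vertex, form a $z$-definable interval.
\end{proof}

\subsection{The triangle shape}

Every vertex has degree at least four. By (P1) and (P2), a vertex of degree five lies on no triangle. So~\eqref{eq:euler} shows that some class $\sE$ has degree four. Call the other two classes $\sV$ and $\sF$. At a vertex of $\sE$, the neighbors alternate between $\sV$ and $\sF$.

Let $b$ and $b'$ be the numbers of neighbors in $\sE$ of a vertex of $\sV$ and of $\sF$, with $b\le b'$. No edge class is a cycle, so $b\ge3$. The bipartite graph between $\sE$ and $\sV\cup\sF$ gives
\[
4|\sE|<2\bigl(|\sE|+2|\sE|/b+2|\sE|/b'\bigr),
\]
and hence $b=3$.

Apply Lemma~\ref{lem:skeleton} to the edge class between $\sV$ and $\sE$. Each of its faces contains at most five vertices of $\sE$. Each of these has exactly one neighbor inside the face, and each vertex of $\sF$ has at least three neighbors in $\sE$. So the edge class is not $K_{2,3}$, and it is the subdivision of a cubic Platonic solid $P$. Moreover, every face of $P$ contains exactly one vertex of $\sF$, which is adjacent to all vertices of $\sE$ on that face.

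For $v\in\sV$, mark the faces at $v$ whose vertex of $\sF$ is adjacent to $v$. Some face is marked. The three neighbors of $v$ in $\sE$ form a cell, so they have equally many common neighbors with $v$. By (P4), all three faces are marked. Thus $G=P[\sV\sE,\sE\sF,\sV\sF]$.

\subsection{The star shape}

Let $Y$ be the center, and let $k$ be the degree of the graph induced by $Y$. Then $k\in\{0,3,4,5\}$. A leaf $Z$ has \emph{type $(a,b)$} if each vertex of $Y$ has $a$ neighbors in $Z$ and each vertex of $Z$ has degree $b$. We have $a\ge2$ and $b\ge3$. The following five cases cover all possibilities.

\para{Case 1: $k=3$.}
By Lemma~\ref{lem:skeleton}, $Y$ induces a cubic Platonic solid $P$. If there is no leaf, then $G=P[\sV\sV]$. Otherwise, every vertex outside $Y$ lies in a face of $P$, and by Lemma~\ref{lem:cap} it is adjacent to the whole face. So each face contains at most one such vertex. As $a\ge2$, there is only one leaf.

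For $y\in Y$, its three neighbors in $Y$ have equally many common neighbors with $y$ in the leaf. By (P4), all three faces at $y$ contain a vertex. Thus $G=P[\sV\sV,\sV\sF]$.

\para{Case 2: some leaf $Z$ has type $(a,3)$ with $a\ge3$.}
Let $\Lambda$ be the edge class between $Y$ and $Z$. It is bipartite and has minimum degree three, so it contains a $4$-cycle. Consider any $4$-cycle $zyz'y'$ of $\Lambda$, with $z,z'\in Z$. The third edges at $z$ and $z'$ lie on the same side of it, since otherwise $\{y,y'\}$ would separate $z$ from $z'$. The other side contains no vertex of $G$, since $\{y,y'\}$ would separate such a vertex from $z$. So this side is a face of $\Lambda$. We call it a \emph{tile}.

The three edges at a vertex of $Z$ lie on equally many $4$-cycles of $\Lambda$. By (P4), either all three of its corners are tiles or none is. Every edge of $\Lambda$ has an end in $Z$, so a face that shares an edge with a tile is a tile. Hence all faces of $\Lambda$ are tiles.

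Drawing in each tile the diagonal between its two vertices of $Y$ gives an $a$-regular map with triangular faces. This is a Platonic solid $P$ with $\sV=Y$ and $\sF=Z$. Every edge of $G$ outside $\Lambda$ is one of these diagonals. For $z\in Z$, the set $N(z)$ induces a regular graph, so all or none of the three diagonals around $z$ are edges of $G$. Thus $G$ is $P[\sV\sF]$ or $P[\sV\sV,\sV\sF]$.

\para{Case 3: some leaf has type $(2,3)$.}
Call this leaf $\sV$ and the center $\sE$, and apply Lemma~\ref{lem:skeleton} to the edge class between them. If it were $K_{2,3}$, there would be no room for another leaf, and $\sE$ would induce a triangle, which is a cycle. So it is the subdivision of a cubic Platonic solid $P$, with faces of length $p\le5$. We call the vertices of $\sE$ on a face its \emph{sides}, and the edges inside $\sE$ \emph{chords}. A chord is \emph{short} if it joins two consecutive sides of a face.

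For $v\in\sV$, the set $N(v)$ induces a regular graph, so all or none of the three short chords around $v$ are present. For $e\in\sE$, its two neighbors in $\sV$ form a cell, so they have equally many common neighbors with $e$. Hence $G$ contains all short chords or none.

Suppose that there is another leaf. Two sides of a face are consecutive exactly when they have a common neighbor in $\sV$. So Lemma~\ref{lem:cap} applies, and each vertex of another leaf is adjacent to all sides of its face. A face therefore contains at most one such vertex. As $a\ge2$, there is exactly one other leaf, and it has a vertex in every face. All chords are then short, and $G$ is $P[\sV\sE,\sE\sF]$ or $P[\sV\sE,\sE\sF,\sE\sE]$.

Suppose that there is no other leaf. The two neighbors in $\sV$ of a vertex $e\in\sE$ do not form an interval, so $e$ has a chord in each of its two faces. A chord that cuts off the fewest sides of a face is therefore short, and so all short chords are present. The other $k-4$ chords at $e$ lead to an $e$-definable set, so $k-4\ne1$. Each face contains at most $p-3$ chords that are not short, so $k-4\le4(p-3)/p<2$. Hence $k=4$ and $G=P[\sV\sE,\sE\sE]$.

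\para{Case 4: there is no leaf, and $k\in\{4,5\}$.}
If $k=5$, then by~\eqref{eq:euler} some vertex lies on at least four triangular faces. By Lemma~\ref{lem:local}, it is full, and every neighbor of a full vertex is full. So $G$ is the icosahedron.

Let $k=4$. By~\eqref{eq:euler}, there is a triangular face. By Lemma~\ref{lem:local}, the four edges at any vertex lie on equally many triangular faces. So either every edge lies on two triangular faces, or every edge lies on exactly one. In the first case, $G$ is the octahedron.

In the second case, $G$ is the line graph of a simple cubic plane graph $R$, whose vertices are the triangular faces of $G$. The faces of $R$ correspond to the other faces of $G$ and have the same lengths. An edge cut of $R$ of size at most two would be a vertex cut of $G$, so there is none. A shortest cycle of $R$ has length $g\le5$ and no chord. One of its sides is entered by at most two edges, and hence by none. So all $g$-cycles of $R$ are faces, and $g\ge4$.

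Let $y$ be an edge of $R$ on a face of length $g$, and let $x$ be the next edge on this face. Let $x'$ be the neighbor opposite to $x$ in the cyclic order of $G$ at $y$. Then $y$ and $x'$ are consecutive on the other face of $R$ at $y$. Since $x$ and $x'$ lie in the same cell of $\pi_y$, Lemma~\ref{lem:line} shows that some $g$-cycle contains $y$ and $x'$. So the other face has length $g$ too. Hence all faces of $R$ have length $g$, so $R$ is a Platonic solid $P$ and $G=P[\sE\sE]$.

\para{Case 5: $k\ne3$, there is a leaf, and all leaves have $b\ge4$.}
The bipartite graph between $Y$ and the leaves gives $\sum a(1-2/b)<2$, where the sum is over the leaves. Each term is at least one, so there is only one leaf $Z$, and $a\le3$. If $k=0$, then $a=3$, and exchanging the roles of $Y$ and $Z$ brings us to Case~2. Otherwise, the bound on the number of edges of $G$ gives $k/2+a(1-3/b)<3$. Hence
\[
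k=4\qquad\text{and}\qquad(a,b)\in\{(2,4),(2,5),(3,4)\}.
\]

\emph{Step 1: $a=2$, and some vertex of $Z$ is full.}
Let $n=|Y|$. The graph $G$ has $n+an/b$ vertices and $2n+an$ edges. By Euler's formula, it has at least $8+2an(1-2/b)$ triangular faces. At $y\in Y$, the neighbors in $Z$ do not form an interval, so at most two corners at $y$ avoid $Z$. Thus at most $2n/3$ triangular faces avoid $Z$, and more than $2an(1-2/b)-2n/3>0$ meet $Z$.

If $a=3$, this contradicts (P1) and (P2), since the four neighbors of $y$ in $Y$ form cells of size two or four. So $a=2$ and $|Z|=2n/b$. On average, a vertex of $Z$ then lies on more than $5b/3-4>b/2$ triangular faces. So some vertex of $Z$ lies on two consecutive triangular faces, and it is full by Lemma~\ref{lem:local}.

\smallskip
\emph{Step 2: adjacent vertices of $Y$ do not have the same two neighbors in $Z$.}
Suppose that two adjacent vertices are both joined to $z,z'\in Z$. By (P1), a common neighbor of $z$ and $z'$ that is adjacent to another common neighbor is adjacent to at least two. So the common neighbors contain a cycle $C$, say of length $\ell$. Together with $z$ and $z'$, it forms a bipyramid that divides the sphere into $2\ell$ triangles. Each vertex of $C$ has exactly two further neighbors, and they lie inside these triangles. By (P3), $b>\ell$.

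The set $V(C)$ is $z$-definable. Indeed, $z'$ is the only vertex of $Z\setminus\{z\}$ with at least three neighbors in $N(z)$, and these neighbors are the vertices of $C$. So the other $b-\ell$ neighbors of $z$ do not form an interval. This forces $b=5$ and $\ell=3$, and these two neighbors lie in two different triangles. The same holds for $z'$. By (P3), these four triangles receive at least eight edges from $C$, but only six are available. This is a contradiction.

The two neighbors in $Z$ of a vertex $y\in Y$ form a cell of $\pi_y$, so Step~2 gives the following.
\begin{quote}
$(\dagger)$\quad If one neighbor of $y$ in $Z$ is adjacent to at least two vertices of $N(y)$, then both are adjacent to exactly two, and these two pairs partition $N(y)\cap Y$.
\end{quote}

\emph{Step 3: every vertex of $Z$ is full.}
Let $z$ be full, let $y\in N(z)$, and let $z'$ be the other neighbor of $y$ in $Z$. As the edge class between $Y$ and $Z$ is connected, it suffices to show that $z'$ is full. Let $c_1,z,c_2$ be consecutive at $y$. By $(\dagger)$, $z'$ is adjacent to the two remaining neighbors $c_3,c_4$ of $y$.

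Let $b=5$. By Lemma~\ref{lem:local}, if $z'$ is not full, it is split, with cyclic order $t_1,t_2,u,t_3,u'$. The vertices $z',t_1,t_2,t_3$ form a $K_4$. The vertices $u$ and $u'$ lie in two different faces of this $K_4$, both incident with $t_3$. By (P3), $t_3$ has a neighbor in each of these faces. But by $(\dagger)$, the three neighbors of $t_3$ outside the $K_4$ induce a connected graph, a contradiction.

Let $b=4$. If $z'$ lies between $c_3$ and $c_4$ at $y$, then it is on two consecutive triangular faces, so it is full. Otherwise we may assume that $z',c_3,c_4$ are consecutive at $y$. The triangle $yz'c_4$ then separates $c_3$ from $z$. By (P3), $z'$ has exactly one neighbor on each side of it. So $c_3$ is the only neighbor of $y$ or $z'$ on its side. As $c_3$ has degree six, this side contains another vertex, and $\{c_3,c_4\}$ separates it from $z$. This contradicts $3$-connectivity.

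\smallskip
\emph{Step 4: conclusion.}
The edge class between $Y$ and $Z$ is the subdivision of a $b$-regular map $R$ on $Z$. By Step~3 and $(\dagger)$, the edges inside $Y$ join exactly those edges of $R$ that are consecutive on a face. So the faces of $G$ that avoid $Z$ correspond to the faces of $R$ and have the same lengths. As $b\ge4$, one of them is a triangle.

Let $y$ lie on such a triangle. Write the cyclic order at $y$ as $c_1,z,c_2,c_3,z',c_4$, where $yc_2c_3$ is the triangle. The vertices $c_1$ and $c_2$ are not adjacent, since otherwise $z$ would be adjacent to three neighbors of $c_1$, against $(\dagger)$. Likewise, $c_3$ and $c_4$ are not adjacent.

The vertices among $c_1,\dots,c_4$ that have no neighbor among these four form a $y$-definable subset of $\{c_4,c_1\}$. Every nonempty subset of $\{c_4,c_1\}$ is an interval, so this set is empty. The edges $c_1c_3$ and $c_2c_4$ would cross, so $c_1c_4$ is an edge. By (P3), the other face of $R$ at $y$ is a triangle too. Hence all faces of $R$ are triangles, so $R$ is a Platonic solid $P$ and $G=P[\sV\sE,\sE\sE]$.

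\medskip
In every case, $G$ is one of the graphs of Definition~\ref{def:exc}, with the classes described there. This proves Lemma~\ref{lem:class}.\qed

\end{document}
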